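# Simultaneous Indistinguishability of Percolation Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lyons–Schramm indistinguishability theorem does not hold for all $p$ simultaneously in the standard coupling of Bernoulli percolation. On every transitive graph with $p_c<p_u$, there is a property of abstract graphs that singles out one infinite cluster for a random set of parameters of Hausdorff dimension one.

We also prove simultaneous versions of the theorem for restricted classes of properties. The main one is an ergodic theorem: on a nonamenable unimodular transitive graph, almost surely, for every $p>p_c$, random walk sees the same deterministic local statistics on all the infinite clusters.

## 1 Introduction

The **standard coupling** of Bernoulli bond percolation on a graph $G=(V,E)$ is obtained by giving the edges independent labels $U_e$, uniform on $[0,1]$, and setting $\omega_p=\{e:U_e\le p\}$. The components of $\omega_p$ are called **clusters**. When $G$ is transitive there are thresholds $p_c\le p_u$ such that $\omega_p$ has no infinite cluster for $p<p_c$, infinitely many for $p_c<p<p_u$, and exactly one for $p>p_u$, almost surely (a.s.). The middle phase occurs, for example, on the 3-regular tree, and a recent preprint [17] shows that it occurs on every nonamenable transitive graph.

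A fundamental fact about this phase is the indistinguishability theorem of Lyons and Schramm [16]. If $G$ is unimodular and $p$ is fixed, then any invariantly defined property is a.s. shared by all the infinite clusters of $\omega_p$ or by none of them. The theorem has been extended to unimodular random networks [1] and to heavy clusters in nonunimodular graphs [18]. It was interpreted as an ergodicity statement in [10], and upgraded to strong ergodicity in [7].

All these results concern one parameter at a time, and say nothing about parameters chosen by looking at the labels. In contrast, the *number* of infinite clusters is understood for all parameters at once. Following work of Alexander [2], Häggström and Peres [12] and Häggström, Peres and Schonmann [13] proved that the three phases above are described correctly for every $p$ on a single event of probability one. The corresponding question for indistinguishability goes back, to our knowledge, to the closing section of [16], and has remained open.

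**Question.** *Let $G$ be a unimodular transitive graph and let $\mathscr A$ be a cluster property. Is it a.s. true that, for every $p$, either all or none of the infinite clusters of $\omega_p$ have property $\mathscr A$?*

The answer is negative on every graph with a nonuniqueness phase. This remains so for properties that see only the isomorphism class of the cluster and ignore finite changes to it. Precise definitions are given in Section 1.2.

**Theorem 1.1** (Failure of simultaneous indistinguishability). *Let $G$ be a transitive graph with $p_c<p_u$. There is a graph property $\mathscr A$, stable under finite changes, such that a.s. the set*
$$\{p:\ \text{exactly one of the infinitely many infinite clusters of }\omega_p\text{ has property }\mathscr A\}$$
*has Hausdorff dimension one in every open subinterval of $(p_c,p_u)$.*

One would like to know how different the clusters can be at such parameters. A natural way to compare them is to run a random walk on each and record how often it sees each local pattern. For fixed $p$, these frequencies do not depend on the cluster, by [16] and Birkhoff's theorem. Our second result is that this conclusion has no exceptional parameters.

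**Theorem 1.2** (Simultaneous ergodic theorem). *Let $G$ be a nonamenable unimodular transitive graph. The following holds a.s. For every $p\in(p_c,1]$ and every vertex $x$ in an infinite cluster of $\omega_p$, the lazy random walk $\langle X_i\rangle_{i\ge0}$ on $\omega_p$ started at $x$ satisfies, with probability one,*
$$\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}g(\omega_p,X_i)=\mathbb E_p\big[g(\omega,o)\mid o\leftrightarrow\infty\big]$$
*for every local observable $g$.*

For instance, the average degree along the walk is the same on all infinite clusters, for all $p$ at once. The proof gives a stretched-exponential mixing rate for the scenery seen by the walk (Proposition 4.3).

Finally, we bound the size of the exceptional set for an arbitrary property. Write $\operatorname{Ex}(\mathscr A)$ for the set of $p$ such that $\omega_p$ has an infinite cluster with property $\mathscr A$ and an infinite cluster without it.

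**Theorem 1.3** (Exceptional sets are small). *Let $G$ be a unimodular transitive graph and let $\mathscr A$ be a cluster property. Then $\operatorname{Ex}(\mathscr A)$ is a.s. both Lebesgue-null and meagre. If $\mathscr A$ is increasing, then $\operatorname{Ex}(\mathscr A)$ is a.s. empty.*

**Organization.** Section 1.1 outlines the arguments, and Section 1.2 collects definitions and the results we use. Section 1.3 states a stronger form of Theorem 1.1, valid on every graph, which we prove in Section 2. Theorem 1.3 is proved in Section 3 and Theorem 1.2 in Section 4. These three sections can be read independently.

### 1.1 About the proofs

The property in Theorem 1.1 is a parity test. Consider the number of edges at intrinsic distance $r$ from a vertex of an infinite cluster. When $r$ is large, its parity oscillates rapidly with $p$, and the oscillations in different clusters are nearly independent. Along a sparse sequence of radii we can therefore steer $p$ so that one cluster passes every test while the others fail infinitely often. Parity tests were used to produce exceptional times for dynamical random bit sequences by Benjamini, Häggström, Peres and Steif [3].

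For Theorem 1.2, note that $n$ steps of the walk inspect $O(n)$ edges. A change of measure then shows that taking a supremum over $p$ costs only a factor of order $n$. So we need an ergodic theorem for fixed $p$ whose error probability is much smaller than $1/n$. The method of [16] gives no rate.

To obtain one, we follow the scheme of Gloria, Neukamm and Otto [11], in which a Poincaré inequality for the environment is combined with Duhamel's formula. Percolation presents two obstacles. First, the Dirichlet form of the walk does not see closed edges. We handle this by arranging that every gradient is evaluated after the edge has been inserted. Second, closing an edge may cut the origin off from infinity, and the usual Poincaré inequality charges too much for such pivotal edges. We replace it with an inequality for the conditioned measure in which they do not appear.

### 1.2 Background and definitions

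#### 1.2.1 Notation

Throughout, $G$ is infinite, connected, locally finite and simple, and $o$ is a fixed vertex. We write $\mathbb P$ for the law of the labels, $\mathbb P_p$ for the law of $\omega_p$, and $K_\omega(x)$ for the cluster of $x$ in $\omega$. We put $\omega^e=\omega\cup\{e\}$ and $\omega_e=\omega\setminus\{e\}$.

A transitive graph is **unimodular** if it satisfies the **mass-transport principle**
$$\sum_{x}F(o,x)=\sum_xF(x,o)$$
for every $F:V^2\to[0,\infty]$ that is invariant under the diagonal action of $\operatorname{Aut}(G)$. It is **nonamenable** if, for some $c>0$, at least $c|S|$ edges leave each finite set $S\subset V$.

#### 1.2.2 Properties and observables

A **cluster property** is an automorphism-invariant Borel set $\mathscr A$ of pairs $(\omega,x)$ whose membership is unchanged when $x$ is moved within its cluster. It is **increasing** if $(\omega,x)\in\mathscr A$ and $\omega\subseteq\omega'$ imply $(\omega',x)\in\mathscr A$.

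A **graph property** is an isomorphism-invariant class of connected, locally finite graphs such that the corresponding set of rooted graphs is Borel in the local topology. Applying a graph property to $K_\omega(x)$ gives a cluster property. We call a graph property **stable under finite changes** if it does not distinguish graphs that become isomorphic after we delete finitely many edges from each and discard the finite components.

Let $G$ be transitive of degree $\Delta$. An **observable** is a bounded, automorphism-invariant Borel function $g(\omega,x)$. It is **local**, of **range** $R$, if $g(\omega,x)$ depends only on the edges with an endpoint within $G$-distance $R$ of $x$. For $p>p_c$ we write
$$m_p(g)=\mathbb E_p[g(\omega,o)\mid o\leftrightarrow\infty].$$
The **lazy random walk** on $\omega$ crosses each open edge at its current position with probability $1/(2\Delta)$, and otherwise stays where it is. We denote its transition matrix, which is symmetric, by $P_\omega$, and expectation for the walk from $x$ by $\mathbf E_x^\omega$.

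#### 1.2.3 Results that we use

The first is the indistinguishability theorem in the form that allows an independent scenery. It applies to the labels because they are an edge-by-edge function of $\omega_p$ and an independent i.i.d. field.

**Theorem 1.4** ([16, §3]; see also [1, §6]). *Let $G$ be unimodular and transitive, and fix $p$. Let $\mathscr B$ be an automorphism-invariant Borel set of pairs $(U,x)$ whose membership is unchanged when $x$ is moved within its cluster in $\omega_p$. Then a.s. $(U,x)\in\mathscr B$ holds for all or for none of the vertices $x$ in infinite clusters of $\omega_p$.*

**Theorem 1.5** ([12, 13]). *Let $G$ be transitive. Almost surely, $\omega_p$ has infinitely many infinite clusters for all $p\in(p_c,p_u)$, and for all $p_c<q<p\le1$ every infinite cluster of $\omega_p$ contains an infinite cluster of $\omega_q$.*

**Theorem 1.6** (Hermon and Hutchcroft [14]). *Let $G$ be nonamenable and transitive. For each $p\in(p_c,1)$ there is $c>0$ such that $\mathbb P_p(n\le|K_\omega(o)|<\infty)\le e^{-cn}$ for all $n\ge1$.*

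### 1.3 Singling out every cluster

At suitable parameters, a graph property can imitate the non-invariant property of containing a given vertex. This can be done for all vertices at once, and on any graph.

**Theorem 1.7** (Complete distinguishability). *For every graph $G$ there are graph properties $\mathscr A_1,\mathscr A_2,\ldots$, each stable under finite changes, for which the following holds a.s. For every enumeration $v_1,v_2,\ldots$ of $V$, the set of $p$ such that*
$$K\in\mathscr A_k\iff v_k\in K\qquad\text{for every }k\ge1\text{ and every infinite cluster }K\text{ of }\omega_p$$
*has Hausdorff dimension one in every open subinterval of $(0,1)$.*

*Proof of Theorem 1.1 given Theorem 1.7.* Take $\mathscr A=\mathscr A_1$. Given rationals $p_c<a<b<p_u$, choose an enumeration in which $v_1$ lies in an infinite cluster of $\omega_a$. Then $v_1$ lies in an infinite cluster for every $p\in(a,b)$, and the claim follows from Theorems 1.7 and 1.5. ∎

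**Sharpness.** Theorem 1.3 shows that dimension one in Theorem 1.1 cannot be improved to positive measure or to second category. In the other direction, taking $g$ to be the indicator of the property in Theorem 1.1 shows that Theorem 1.2 fails for general observables. We do not know whether the speed of the walk is the same on all infinite clusters for all $p$ simultaneously.

## 2 Exceptional parameters

In this section we prove Theorem 1.7. No symmetry of $G$ is assumed.

### 2.1 Parity tests

To obtain stability under finite changes, we work with a slight generalization of the distance from a vertex. A **seed** in a locally finite graph $H$ is a triple $D=(S,a,F)$, where $S$ is a finite set of vertices, $a:S\to\{0,1,2,\ldots\}$, and $F$ is a finite set of edges. The **depth** of a vertex $y$ is
$$\min_{x\in S}\big(a(x)+d_{H\setminus F}(x,y)\big)\in\{0,1,\ldots,\infty\},$$
and the depth of an edge is the smaller of the depths of its endpoints. Let $N_r(H;D)$ be the number of edges of $H\setminus F$ of depth $r$, and put
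$$\chi_r(H;D)=(-1)^{N_r(H;D)}.$$
We call $D$ **live** in $H$ if $N_r(H;D)>0$ for infinitely many $r$.

A seed in $G$ can be used in any spanning subgraph of $G$. We identify a vertex $v$ with the seed $(\{v\},0,\emptyset)$. If the component of $v$ is infinite, then $N_r(H;v)>0$ for every $r$.

Fix a partition of the positive integers into infinite sets $I_1,I_2,\ldots$. Given an increasing sequence $\langle r_n\rangle_{n\ge1}$, to be chosen later, define
$$\mathscr A_k=\left\{H:\begin{array}{l}\text{for some seed }D\text{ in }H,\ N_{r_n}(H;D)\text{ is positive and even}\\ \text{for all but finitely many }n\in I_k\end{array}\right\}.$$

**Lemma 2.1.** *Each $\mathscr A_k$ is a graph property that is stable under finite changes.*

*Proof.* Consider the rooted graphs having a seed within distance $j$ of the root, with $a\le j$, that passes the test for all $n\ge j$ in $I_k$. Since each graph has only finitely many such seeds, this set is closed. The union of these sets over $j$ corresponds to $\mathscr A_k$, which is therefore Borel.

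Suppose that $D=(S,a,F)$ witnesses $H\in\mathscr A_k$, and let $F_0$ be a finite set of edges. Form a new seed by adding $F_0$ to $F$, adding to $S$ the endpoints of edges of $F_0$ that have finite depth, and letting $a$ be the old depth on the enlarged set. No depth changes, since a shortest route can be restarted after its last use of $F_0$.

Next remove from $S$ the vertices in finite components of $H\setminus F_0$. These operations alter $N_r$ for only finitely many $r$, and the resulting counts depend only on the infinite components of $H\setminus F_0$. The seed can thus be transferred to any graph $H'$ with a finite edge set $F_0'$ such that $H'\setminus F_0'$ has the same infinite components up to isomorphism. ∎

### 2.2 Equidistribution of parities

**Lemma 2.2.** *Let $G'$ be a spanning subgraph of $G$, let $\eta$ be Bernoulli percolation on $G'$ with parameter $\theta\in(0,1)$, and let $D$ be a seed. Then*
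$$\lim_{r\to\infty}\mathbb E\big[\chi_r(\eta;D)\,\mathbf 1(D\text{ is live in }\eta)\big]=0.$$

*Proof.* Measure depths in $\eta$, and let $M_r$ be the number of edges of $G'\setminus F$ of depth $r$. Reveal the edges of $G'\setminus F$ in order of depth. The states of the edges of depth less than $r$ determine which edges have depth $r$. Given these states, $N_r(\eta;D)$ is therefore binomial with parameters $M_r$ and $\theta$.

If $r\ge\max a$ and $N_r(\eta;D)=0$, then $M_s=0$ for every $s>r$. The event $N_r(\eta;D)=0$ has conditional probability $(1-\theta)^{M_r}$. By the conditional Borel–Cantelli lemma, a.s. either $M_r=0$ eventually or $M_r\to\infty$, and $D$ is live exactly in the second case. We may thus replace the indicator in the statement by $\mathbf 1(M_r>0)$ at a cost of $o(1)$. Finally,
$$\big|\mathbb E[\chi_r(\eta;D)\mathbf 1(M_r>0)]\big|\le\mathbb E\big[|1-2\theta|^{M_r}\mathbf 1(M_r>0)\big]\longrightarrow0$$
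by dominated convergence. ∎

A **task** is a pair $\tau=(v,D)$ consisting of a vertex and a seed $D=(S,a,F)$ in $G$. Let $\Gamma(\tau,r)$ be the random set of $p\in[0,1]$ such that

1. $N_r(\omega_p;v)$ is even, and
2. $N_r(\omega_p;D)$ is zero or odd, or $v$ is joined to $S$ by a path of length at most $r$ in $\omega_p$.

These conditions involve a deterministic finite set of edges. We write $|\cdot|$ for the Lebesgue measure of a subset of $[0,1]$.

**Lemma 2.3.** *For every task $\tau$ and every interval $J\subseteq[0,1]$,*
$$\lim_{r\to\infty}\mathbb P\big(|\Gamma(\tau,r)\cap J|\ge|J|/5\big)=1.$$

*Proof.* Let $\alpha(p)$ indicate that $v$ is live in $\omega_p$. Let $\beta(p)$ indicate that $D$ is live and $v$ is not connected to $S$ in $\omega_p$. Define $Z_r(p)$ by
$$1+Z_r(p)=\big(1+\alpha(p)\chi_r(\omega_p;v)\big)\big(1-\beta(p)\chi_r(\omega_p;D)\big).$$
If $\alpha(p)=0$ then condition 1 holds for all large $r$, and if $\beta(p)=0$ then condition 2 does. Hence, for every $p$ and every realization of the labels,
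$$\mathbf 1(p\in\Gamma(\tau,r))\ge\tfrac14(1+Z_r(p))\qquad\text{for all large }r.$$
By bounded convergence, it suffices to show that $\int_JZ_r(p)\,dp\to0$ in $L^2$.

Fix $0<p<q\le1$. Given $\omega_q$, the configuration $\omega_p$ is Bernoulli percolation on $\omega_q$ with parameter $p/q$. Write
$$Z_r(p)=\alpha(p)\chi_r(\omega_p;v)-\big(1+\alpha(p)\chi_r(\omega_p;v)\big)\beta(p)\chi_r(\omega_p;D).$$
By Lemma 2.2, the conditional expectation of the first term given $\omega_q$ tends to zero.

For the second term, condition also on the cluster $K$ of $v$ in $\omega_p$. This determines the factor in parentheses, and the term vanishes if $K$ meets $S$. Otherwise Lemma 2.2 applies, with $G'$ consisting of the edges of $\omega_q$ that do not touch $K$.

It follows that $\mathbb E[Z_r(p)\mid\omega_q]\to0$ in $L^1$. Since $Z_r(q)$ is a function of $\omega_q$ bounded by $3$,
$$\mathbb E\Big[\Big(\int_JZ_r(p)\,dp\Big)^2\Big]\le6\iint_{0<p<q<1}\mathbb E\big|\mathbb E[Z_r(p)\mid\omega_q]\big|\,dp\,dq\longrightarrow0.\qquad∎$$

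### 2.3 Proof of Theorem 1.7

Enumerate the countably many tasks as $\tau_1,\tau_2,\ldots$. We choose deterministic integers $b_n$ and $r_n$ recursively, starting with $b_1=1$. A **level-$n$ interval** is a closed dyadic subinterval of $[0,1]$ of length $2^{-b_n}$.

Given $b_n$, use Lemma 2.3 to choose $r_n$, larger than the previous radii, such that with probability at least $1-2^{-n}$,
$$|\Gamma(\tau_i,r_n)\cap J|\ge|J|/5\qquad\text{for all }i\le n\text{ and all level-}n\text{ intervals }J.\tag{2.1}$$
The sets $\Gamma(\tau_i,r_n)$ with $i\le n$ depend on the labels of a deterministic set of $L_n<\infty$ edges. Choose $b_{n+1}\ge\max\{(n+1)^2,b_n+3\}$ so that
$$2L_n2^{-b_{n+1}}\le\big(\tfrac15-\tfrac18\big)2^{-b_n}.$$
At most $2L_n$ intervals of level $n+1$ contain one of these labels. Every other interval of that level is contained in $\Gamma(\tau_i,r_n)$ or disjoint from it. By (2.1) and the Borel–Cantelli lemma, there is a.s. an $n_0$ with the following property.

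> $(*)$ For all $n\ge n_0$ and $i\le n$, at least one eighth of the level-$(n+1)$ subintervals of each level-$n$ interval are contained in $\Gamma(\tau_i,r_n)$.

Fix labels satisfying $(*)$, an enumeration $v_1,v_2,\ldots$ of $V$, and an open interval $J\subseteq(0,1)$. The rest of the argument is deterministic.

*Scheduling the tasks.* Choose indices $i(n)\le n$ such that, for each $k$:

- the vertex of $\tau_{i(n)}$ is $v_k$ for all large $n\in I_k$;
- for each seed $D$, we have $\tau_{i(n)}=(v_k,D)$ for infinitely many $n\in I_k$.

To do this, list the tasks with vertex $v_k$ so that each occurs infinitely often. As $n$ runs through $I_k$, move to the next entry as soon as its index is at most $n$, and until then repeat the current entry. Before the first entry is available, take $i(n)=1$.

*Constructing the parameters.* Start from an interval of some level $n_1\ge n_0$ that lies in $J$. For each $n\ge n_1$ and each retained level-$n$ interval, use $(*)$ to retain exactly one eighth of its level-$(n+1)$ subintervals, all contained in $\Gamma(\tau_{i(n)},r_n)$. Let $\Lambda\subseteq J$ be the resulting compact set, and let $\mu$ be the probability measure on $\Lambda$ that divides mass equally among the retained intervals of each level.

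A level-$n$ interval has mass at most $C8^n2^{-b_n}$, where $C$ depends on $n_1$. An interval of length $\ell\in[2^{-b_{n+1}},2^{-b_n}]$ meets at most $3\ell\,2^{b_{n+1}}$ intervals of level $n+1$. Since $b_n\ge n^2$, its mass is at most
$$C'8^n\ell\le C'\ell^{1-3/n}.$$
The mass distribution principle shows that $\Lambda$ has Hausdorff dimension one.

*Checking the properties.* Let $p\in\Lambda$, let $k\ge1$, and let $K$ be an infinite cluster of $\omega_p$. If $v_k\in K$, then $N_{r_n}(K;v_k)$ is always positive, and by condition 1 it is even for all large $n\in I_k$. Thus $K\in\mathscr A_k$.

If $v_k\notin K$, let $D$ be any seed in $K$. None of its vertices is connected to $v_k$. By condition 2, $N_{r_n}(K;D)=N_{r_n}(\omega_p;D)$ is zero or odd for infinitely many $n\in I_k$. Thus $K\notin\mathscr A_k$. Together with Lemma 2.1, this proves the theorem. ∎

## 3 Exceptional sets are null and meagre

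*Proof of Theorem 1.3.* Theorem 1.4 and Fubini's theorem show that $\operatorname{Ex}(\mathscr A)$ is a.s. null.

For rationals $0<a<b<1$, define
$$\mathscr B_{a,b}=\{(U,x):(\omega_p,x)\in\mathscr A\text{ for a comeagre set of }p\in(a,b)\}.$$
This set is automorphism-invariant. It is Borel because category quantifiers preserve Borel sets [15, Theorem 16.1]. Its membership is unchanged when $x$ moves within its cluster in $\omega_a$, since clusters grow with $p$. By Theorem 1.4, a.s. none of the countably many sets $\mathscr B_{a,b}$ distinguishes two infinite clusters of the corresponding $\omega_a$.

Now $\operatorname{Ex}(\mathscr A)$ is the union over $x,y\in V$ of the Borel sets
$$T_{x,y}=\{p:\ x\leftrightarrow\infty\text{ and }y\leftrightarrow\infty\text{ in }\omega_p,\ (\omega_p,x)\in\mathscr A,\ (\omega_p,y)\notin\mathscr A\}.$$
If it is not meagre, then some $T_{x,y}$ is comeagre in an open interval. Choose $p_0\in T_{x,y}$ and rationals $a,b$ with $p_0<a<b$, all in that interval. Then $x$ and $y$ lie in infinite clusters of $\omega_a$, while $(U,x)\in\mathscr B_{a,b}$ and $(U,y)\notin\mathscr B_{a,b}$. We have just seen that this has probability zero.

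Suppose finally that $\mathscr A$ is increasing. By Theorem 1.4 and ergodicity, for each $p>p_c$ either a.s. all infinite clusters have property $\mathscr A$ or a.s. none do. By monotonicity there is a deterministic $p_*\in[p_c,1]$ such that the first alternative holds for $p>p_*$ and the second for $p_c<p<p_*$.

Work on the event that these alternatives hold at all rational parameters and that the conclusion of Theorem 1.5 holds. If $p>p_*$, then every infinite cluster of $\omega_p$ contains an infinite cluster of $\omega_q$ for a rational $q\in(p_*,p)$, and so has property $\mathscr A$. If $p_c<p<p_*$, then every infinite cluster of $\omega_p$ lies in a cluster of $\omega_q$ for a rational $q\in(p,p_*)$, and so does not have property $\mathscr A$. There are a.s. no infinite clusters below $p_c$, and Theorem 1.4 covers the fixed values $p_c$ and $p_*$. ∎

## 4 The simultaneous ergodic theorem

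We now prove Theorem 1.2. In this section $G$ is nonamenable, unimodular and transitive. We fix a compact interval $J\subset(p_c,1)$ and a range $R\ge0$. The positive constants $c$ and $C$ depend only on $G$, $J$ and $R$, and may change from line to line.

For $p\in J$, equip the observables with the inner product
$$\langle f,g\rangle=\mathbb E_p[f(\omega,o)g(\omega,o);\,o\leftrightarrow\infty],$$
and define $Pf(\omega,x)=\sum_yP_\omega(x,y)f(\omega,y)$. By the mass-transport principle and the symmetry of $P_\omega$, the operator $P$ is a self-adjoint contraction, $m_p(Pf)=m_p(f)$, and
$$\langle f,(I-P)f\rangle=\frac1{4\Delta}\,\mathbb E_p\Big[\sum_{v:\,ov\in\omega}\big(f(\omega,v)-f(\omega,o)\big)^2;\ o\leftrightarrow\infty\Big].\tag{4.1}$$
Since the walk holds with probability at least $1/2$, both $P$ and the matrices $P_\omega$ are positive semidefinite.

### 4.1 Return probabilities

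Each possible value of $K_\omega(o)$ with $n$ vertices has probability $p^i(1-p)^j$ for some $i+j\le\Delta n$. Replacing $p$ by $q$ multiplies this by at most $\max\{q/p,(1-q)/(1-p)\}^{\Delta n}$. Theorem 1.6 and compactness therefore give
$$\mathbb P_p(|K_\omega(o)|=n)\le e^{-c_0n}\qquad(p\in J,\ n\ge1)\tag{4.2}$$
for some $c_0>0$. In particular, for local $g$ the series of polynomials
$$\mathbb E_p[g;\,o\leftrightarrow\infty]=\mathbb E_p[g]-\sum_n\mathbb E_p[g;\,|K_\omega(o)|=n]$$
converges uniformly on $J$, so that $m_p(g)$ is continuous in $p$.

For fixed $p$, return probability bounds of the following order are proved in [14]. We include a proof because we need uniformity in $p$. It combines Pete's argument from the appendix of [6] with the idea of deleting poorly expanding sets from [4].

**Lemma 4.1.** *For $p\in J$ and $t\ge0$,*
$$h(t):=\mathbb E_p[P_\omega^t(o,o);\,o\leftrightarrow\infty]\le Ce^{-ct^{1/3}}.$$

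*Proof.* Call a finite set $S\subset V$ an $\varepsilon$-**trap** if it induces a connected subgraph of $\omega$ and the number of open edges leaving it lies in $[1,\varepsilon|S|]$. Let $T$ be the union of the $\varepsilon$-traps. If $o\in S$ and $|S|=n$, then
$$\mathbb P_p(S\text{ is an }\varepsilon\text{-trap})\le\mathbb P_p(K_\omega(o)\text{ has vertex set }S)\sum_{j\le\varepsilon n}\binom{\Delta n}{j}\Big(\frac p{1-p}\Big)^j.$$
For $\varepsilon$ at most some $\varepsilon_0>0$, the sum is at most $e^{c_0n/2}$ uniformly in $p\in J$. Every trap has at least $1/\varepsilon$ vertices, so (4.2) gives $\mathbb P_p(o\in T)\le Ce^{-c/\varepsilon}$.

Let $K$ be an infinite cluster. Every finite $S\subseteq K\setminus T$ has at least $\varepsilon|S|$ open edges leaving it, as one sees by considering its components. For finitely supported $f$ vanishing outside $K\setminus T$, the coarea formula and Cauchy–Schwarz give
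$$\varepsilon\sum_xf(x)^2\le\sum_{xy\in\omega}|f(x)^2-f(y)^2|\le\Big(\sum_{xy\in\omega}(f(x)-f(y))^2\Big)^{1/2}\Big(2\Delta\sum_xf(x)^2\Big)^{1/2}.$$
Thus the restriction of $P_\omega$ to $K\setminus T$ has $\ell^2$ norm at most $1-\varepsilon^2/(4\Delta^2)$.

By stationarity, the annealed probability that the walk visits $T$ by time $t$ is at most $(t+1)\mathbb P_p(o\in T)$. Hence
$$h(t)\le e^{-\varepsilon^2t/(4\Delta^2)}+C(t+1)e^{-c/\varepsilon}.$$
For $t\ge1$, take $\varepsilon=\varepsilon_0t^{-1/3}$. ∎

### 4.2 A Poincaré inequality without pivotal edges

For an event $A$ and a bounded function $f$ of the configuration, let
$$Q(A,f)=\min_{z\in\mathbb R}\mathbb E_p[(f-z)^2;A].$$
For the uniform measure on a finite cube, an inequality of the following type is due to Fei and Ferreira Pinto [9], following work of Ding and Mossel [8]. A proof by induction was given by Chang, Sun and Yu [5]. We use an induction of this kind to obtain the biased, infinite-dimensional version that we need, without optimizing the dependence on $\mathbb P_p(A)$.

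**Lemma 4.2.** *If $A$ is an increasing event and $f$ is bounded and measurable, then*
$$\mathbb P_p(A)^2\,Q(A,f)\le\sum_e\mathbb E_p\big[(f(\omega^e)-f(\omega_e))^2;\ \omega_e\in A\big].$$

*Proof.* Suppose first that there are finitely many edges, and induct on their number. The claim is trivial when there are none. Let $A_0\subseteq A_1$ and $f_0,f_1$ be the sections of $A$ and $f$ obtained by fixing the last edge. Put
$$q=1-p,\qquad a_i=\mathbb P_p(A_i),\qquad a=qa_0+pa_1,\qquad\delta=a_1-a_0,\qquad Q_i=Q(A_i,f_i).$$
By the induction hypothesis, it suffices to prove that
$$L:=a^2Q(A,f)-qa_0^2Q_0-pa_1^2Q_1\ \le\ \mathbb E_p[(f_1-f_0)^2;A_0].\tag{4.3}$$
If $a_0=0$, then $Q(A,f)=pQ_1$ and $L\le0$. Assume that $a_0>0$.

Let $z_i$ be the mean of $f_i$ on $A_i$, let $z'$ be the mean of $f_1$ on $A_0$, and put $Q'=Q(A_0,f_1)$. Decomposing variances, and using the triangle inequality in $L^2$ for the third line, we have
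$$\begin{aligned}
Q(A,f)&=qQ_0+pQ_1+\frac{pq\,a_0a_1}{a}(z_1-z_0)^2,\\
\delta Q_1&\ge\delta Q'+a_0a_1(z_1-z')^2,\\
\mathbb E_p[(f_1-f_0)^2;A_0]&\ge\big(\sqrt{Q_0}-\sqrt{Q'}\big)^2+a_0(z'-z_0)^2.
\end{aligned}$$
Since $a-a_0=p\delta$ and $a_1-a=q\delta$, the first two lines give
$$\frac L{pq}\le\delta\big[(a+a_0)Q_0-(a+a_1)Q'\big]+a_0a_1\big[a(z_1-z_0)^2-(a+a_1)(z_1-z')^2\big].$$
For $0\le\lambda<\kappa$ and real $x,y$ we have $\lambda x^2-\kappa y^2\le\frac{\lambda\kappa}{\kappa-\lambda}(x-y)^2$. Apply this to each bracket, noting that the first term vanishes if $\delta=0$. We obtain
$$\frac L{pq}\le4\big(\sqrt{Q_0}-\sqrt{Q'}\big)^2+2a_0(z'-z_0)^2.$$
As $4pq\le1$, this proves (4.3).

For infinitely many edges, apply the finite inequality to the first $k$ edges conditionally on the $\sigma$-algebra $\mathcal T_k$ generated by the others. Its left side is
$$\mathbb P_p(A\mid\mathcal T_k)^2\,\mathbb E_p[f^2\mathbf 1_A\mid\mathcal T_k]-\mathbb P_p(A\mid\mathcal T_k)\,\mathbb E_p[f\mathbf 1_A\mid\mathcal T_k]^2.$$
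This converges boundedly to $\mathbb P_p(A)^2Q(A,f)$ by backward martingale convergence and Kolmogorov's zero-one law. Taking expectations and letting $k\to\infty$ finishes the proof. ∎

### 4.3 Mixing of the scenery

**Proposition 4.3.** *Let $g$ be a local observable of range $R$ with $|g|\le1$, let $j_1,\ldots,j_k\ge0$, and put*
$$\psi(\omega,x)=\mathbf E_x^\omega\prod_{i=1}^kg(\omega,X_{j_i}).$$
*Then $\|P^t\psi-m_p(\psi)\|\le Ce^{-ct^{1/7}}$ for all $t\ge0$ and $p\in J$.*

*Proof.* Write
$$F_t=P^t\psi,\qquad V_t=\|F_t-m_p(\psi)\|^2,\qquad\mathcal E_t=\langle F_t,(I-P)F_t\rangle.$$
Then $|F_t|\le1$ and $V_t\le1$. Since the spectrum of $P$ lies in $[0,1]$, the sequence $\mathcal E_t$ is nonincreasing and $V_t-V_{t+1}\ge\mathcal E_t$. Consequently
$$\mathcal E_{t+n}\le V_t/n\qquad(n\ge1).\tag{4.4}$$
We will prove an estimate in the opposite direction.

Let $A=\{o\leftrightarrow\infty\}$. For a family $Z=(Z_e)_{e\in E}$ of random variables, put
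$$\|Z\|_*^2=\sum_e\mathbb E_p[Z_e^2;\,\omega_e\in A].$$
The probability $\mathbb P_p(A)$ is bounded below on $J$. Lemma 4.2 therefore gives $V_t^{1/2}\le C\|Z\|_*$ for $Z_e=F_t(\omega^e,o)-F_t(\omega_e,o)$.

Let $e=uv$. The identity
$$P_{\omega^e}^t-P_{\omega_e}^t=\sum_{s=0}^{t-1}P_{\omega_e}^s(P_{\omega^e}-P_{\omega_e})P_{\omega^e}^{t-1-s}$$
shows that $Z_e=\sum_{s<t}Z_e^{(s)}+Z_e'$, where
$$\begin{aligned}
Z_e^{(s)}&=\frac1{2\Delta}\big(P_{\omega_e}^s(o,u)-P_{\omega_e}^s(o,v)\big)\big(F_{t-1-s}(\omega^e,v)-F_{t-1-s}(\omega^e,u)\big),\\
Z_e'&=\sum_xP_{\omega_e}^t(o,x)\big(\psi(\omega^e,x)-\psi(\omega_e,x)\big).
\end{aligned}$$

*The terms $Z^{(s)}$.* Write $\nabla_{uv}$ for the last factor in $Z^{(s)}_{uv}$. If $P^s_{\omega_e}(o,u)>0$, then $o$ and $u$ lie in the same cluster of $\omega_e$. Hence
$$\begin{aligned}
\|Z^{(s)}\|_*^2&\le C\sum_u\sum_{v\sim u}\mathbb E_p\big[P^s_{\omega_{uv}}(o,u)^2\,\nabla_{uv}^2;\ u\leftrightarrow\infty\text{ in }\omega_{uv}\big]\\
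&=C\sum_{v\sim o}\mathbb E_p\big[P^{2s}_{\omega_{ov}}(o,o)\,\nabla_{ov}^2;\ \omega_{ov}\in A\big].
\end{aligned}$$
The equality uses the mass-transport principle to exchange $o$ and $u$, and then the symmetry of the transition matrix.

We bound the last expression in two ways. First use $P^{2s}_{\omega_{ov}}(o,o)\le1$ and the fact that $\omega_{ov}\in A$ implies $\omega^{ov}\in A$. The law of $\omega^{ov}$ is $\mathbb P_p$ conditioned on $ov$ being open, so (4.1) gives the bound $C\mathcal E_{t-1-s}$. Alternatively use $\nabla_{ov}^2\le4$. The law of $\omega_{ov}$ has density at most $1/(1-p)$ with respect to $\mathbb P_p$, which gives the bound $Ch(2s)$. Thus
$$\|Z^{(s)}\|_*^2\le C\min\{\mathcal E_{t-1-s},\,h(2s)\}.\tag{4.5}$$

*The term $Z'$.* Let $B_e$ be the set of vertices within distance $R$ of an endpoint of $e$. The walks on $\omega^e$ and $\omega_e$ can be coupled to agree until they visit $B_e$, and $g(\omega^e,y)=g(\omega_e,y)$ for $y\notin B_e$. So $|\psi(\omega^e,x)-\psi(\omega_e,x)|$ is at most twice the probability that the walk on $\omega_e$ from $x$ ever visits $B_e$. It follows that
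$$|Z_e'|\le2\sum_{s\ge t}\sum_{y\in B_e}P_{\omega_e}^s(o,y).$$
Each $B_e$ has bounded size, and each vertex belongs to boundedly many of these sets. Using Cauchy–Schwarz and the same bound on the density of $\omega_e$, we obtain
$$\|Z'\|_*\le C\sum_{s\ge t}\mathbb E_p\Big[\sum_yP_\omega^s(o,y)^2;\,A\Big]^{1/2}=C\sum_{s\ge t}h(2s)^{1/2}.\tag{4.6}$$

*Iteration.* Let $1\le\ell\le t$. Use the first bound in (4.5) for $s<\ell$ and the second for $s\ge\ell$. Together with (4.6) and Lemma 4.1, this yields
$$V_t\le C_1\ell^2\mathcal E_{t-\ell}+Ce^{-c\ell^{1/3}}.$$
Put $n=\lceil2C_1\ell^2\rceil$. By (4.4),
$$V_t\le\tfrac12V_{t-\ell-n}+Ce^{-c\ell^{1/3}}\qquad(t\ge\ell+n).$$
Iterating gives $V_t\le2^{-\lfloor t/(\ell+n)\rfloor}+Ce^{-c\ell^{1/3}}$. The proposition follows on taking $\ell=\lceil t^{3/7}\rceil$. ∎

Let $\widehat{\mathbb P}_p$ be the joint law of a configuration sampled from $\mathbb P_p(\cdot\mid o\leftrightarrow\infty)$ and the lazy walk on it started at $o$.

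**Corollary 4.4.** *Let $g$ be a local observable of range $R$ with $|g|\le1$. For all $p\in J$, $\delta>0$ and $n\ge1$,*
$$\widehat{\mathbb P}_p\Big(\Big|\frac1n\sum_{i<n}g(\omega,X_i)-m_p(g)\Big|>\delta\Big)\le\frac C{\delta^4n^2}.$$

*Proof.* Put $Y_i=(g(\omega,X_i)-m_p(g))/2$, so that $|Y_i|\le1$ and $\widehat{\mathbb E}_pY_i=0$. Let $i_1\le\cdots\le i_k$. Condition on $\omega$ and on the walk up to time $i_j$, and apply Proposition 4.3 to the observable $(g-m_p(g))/2$. By stationarity,
$$\big|\widehat{\mathbb E}_p[Y_{i_1}\cdots Y_{i_k}]-\widehat{\mathbb E}_p[Y_{i_1}\cdots Y_{i_j}]\,\widehat{\mathbb E}_p[Y_{i_{j+1}}\cdots Y_{i_k}]\big|\le\rho(i_{j+1}-i_j),$$
where $\rho(t)=Ce^{-ct^{1/7}}$.

Take $k=4$, let $t_1,t_2,t_3$ be the successive gaps between the indices, and split at the largest gap. This gives
$$|\widehat{\mathbb E}_p[Y_{i_1}Y_{i_2}Y_{i_3}Y_{i_4}]|\le\rho(\max\{t_1,t_2,t_3\})+\rho(t_1)\rho(t_3).$$
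Summing over the indices,
$$\widehat{\mathbb E}_p\Big[\Big(\sum_{i<n}Y_i\Big)^4\Big]\le Cn\sum_t(t+1)^2\rho(t)+Cn^2\Big(\sum_t\rho(t)\Big)^2\le Cn^2.$$
Now apply Markov's inequality. ∎

### 4.4 Proof of Theorem 1.2

Fix $g$ as in Corollary 4.4 and $\delta>0$. Divide $J$ into $n$ closed intervals of equal length. We take $n$ large enough that $m_p(g)$ varies by at most $\delta$ on each of them.

A **record** $\xi$ consists of a lazy path $o=x_0,\ldots,x_{n-1}$ in $G$ together with a configuration on the set $E(\xi)$ of edges having an endpoint within distance $R$ of the path. Note that $|E(\xi)|\le Cn$. For any $\omega$ that agrees with $\xi$ on $E(\xi)$, the record determines both the probability $w(\xi)$ that the walk on $\omega$ follows the path and the average $\bar g(\xi)=\frac1n\sum_{i<n}g(\omega,x_i)$.

Let $[q',q]$ be one of the $n$ intervals, and let $B_q(\xi)$ be the event that

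- $U_e\le q$ for each edge that is open in $\xi$;
- $U_e>q'$ for each edge that is closed in $\xi$;
- $o$ lies in an infinite cluster of the configuration equal to $\xi$ on $E(\xi)$ and to $\omega_q$ elsewhere.

If there is any $p\in[q',q]$ such that $\omega_p$ agrees with $\xi$ and $o\leftrightarrow\infty$ in $\omega_p$, then $B_q(\xi)$ occurs. Moreover, by independence of the labels and since $q-q'\le1/n$,
$$\begin{aligned}
\mathbb P(B_q(\xi))&\le\Big(\frac{1-q'}{1-q}\Big)^{Cn}\,\mathbb P_q(\omega\text{ agrees with }\xi,\ o\leftrightarrow\infty)\\
&\le C\,\mathbb P_q(\omega\text{ agrees with }\xi,\ o\leftrightarrow\infty).
\end{aligned}$$
Define a function of the labels by
$$W_n=\sum_{[q',q]}\ \sum_{\xi:\,|\bar g(\xi)-m_q(g)|>\delta}w(\xi)\,\mathbf 1_{B_q(\xi)}.$$
By Corollary 4.4, each of the $n$ inner sums has expectation at most $C\delta^{-4}n^{-2}$. Thus $\mathbb EW_n\le C\delta^{-4}/n$, and $\sum_jW_{j^2}<\infty$ a.s., the sum being over all large $j$.

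Fix labels for which this sum is finite, and let $p\in J$ be any parameter with $o\leftrightarrow\infty$ in $\omega_p$. By construction, the probability that the walk on $\omega_p$ from $o$ satisfies
$$\Big|\frac1n\sum_{i<n}g(\omega_p,X_i)-m_p(g)\Big|>2\delta$$
is at most $W_n$. By the Borel–Cantelli lemma for the walk, with probability one this happens for only finitely many perfect squares $n$. Since $g$ is bounded and $(j+1)^2/j^2\to1$, the limit superior of the left side over all $n$ is at most $2\delta$.

Finally, let $\delta\downarrow0$ along a sequence and exhaust $(p_c,1)$ by countably many intervals $J$. The local observables of each range form a finite-dimensional space, so countably many choices of $g$ suffice. There are also only countably many starting vertices, and by transitivity each can play the role of $o$. When $p=1$, the function $g(\omega_1,\cdot)$ is constant and there is nothing to prove. ∎

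**Remark.** Deleting the holding steps of the lazy walk gives simple random walk on the cluster. The variables
$$g(\omega,X_i)\big(\mathbf 1(X_{i+1}\ne X_i)-\deg_\omega(X_i)/2\Delta\big)$$
are bounded martingale differences, so their averages tend to zero. Theorem 1.2 therefore also holds for simple random walk, with limit $m_p(g\deg)/m_p(\deg)$.
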